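\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\LL}{{\mathbb L}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\TTT}{\widetilde{\mathbb T}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\sA}{{\mathsf A}}
\newcommand{\ch}{{\mathbf c}}
\newcommand{\core}{\operatorname{core}}
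\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\tp}{2\pi{\mathsf i}\,}
\newcommand{\pf}{\noindent\textbf{proof:} }
\newcommand{\qed}{\hspace*{\fill}$\boxtimes$\medskip}
\renewcommand{\labelenumi}{(\roman{enumi})}

\begin{document}

\title{Resonant $\Gamma$-Series and Relative Cohomology:\\
a Short Proof of Stienstra's Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Stienstra showed that a unimodular regular triangulation of a lattice polytope
trivializes the relative cohomology of the associated family of hypersurfaces,
by means of $\Gamma$-series with values in a quotient $\cR$ of the
Stanley-Reisner ring. We give a short proof of his theorem, including its
assertions on weights, toric varieties and monodromy. Part I proves two
elementary facts: the series define a surjection onto $\cR\otimes\CC$, and the
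source of this surjection is generically no larger than its target. Neither
dimension is computed, so no shelling, Cohen-Macaulay property or holonomic
rank formula is needed. Part II translates the result into geometry, using only
textbook Hodge theory and toric geometry. One clause of the original statement
is false when the core of the triangulation is allowed to lie in the boundary.
We give a counterexample, and prove the clause in exactly the cases in which it
is true.
\end{abstract}

\begin{tabbing}
\textbf{Contents}\hspace{4mm}\= \hspace{6mm}\= \\
Part I \> \> Introduction I\\
\> \ref{s:tri}. \> Unimodular regular triangulations\\
\> \ref{s:dom}. \> Convergence of the series $\Psi_{-\mu}$\\
\> \ref{s:span}. \> The span of the values at one point\\
\> \ref{s:bound}. \> An upper bound for $\dim M_v$\\
\> \ref{s:core}. \> Interior simplices and the core\\
Part II \> \> Introduction II\\
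Part II B \> \ref{s:hodge}. \> Relative cohomology and its lowest weight part\\
Part II A \> \ref{s:toric}. \> The toric variety of an interior core\\
Conclusions\\
References
\end{tabbing}

\begin{center}\textbf{PART I}\end{center}

\section*{Introduction I}

Let $a_1,\ldots,a_N\in\ZZ^n$ be distinct vectors which span $\RR^n$ and on
which an integral linear form $\deg$ takes the value $1$. After a change of
basis we may assume $\deg\mu=\mu_1$. Let $\sA=(a_{ij})$ be the matrix with
columns $a_j$ and let $\LL=\ker\sA\subset\ZZ^N$. The $a_j$ have convex hull
$\Delta$ and generate a cone $\Lambda$. We write $\Lambda_\ZZ$ for the set of
lattice points of $\Lambda$, and $\Lambda^\circ_\ZZ$ for those in its interior.

\emph{A unimodular regular triangulation $\cT$ of $\Delta$, with vertices among
the $a_j$, is fixed throughout} (see section \ref{s:tri}). Its simplices,
including the empty one, are viewed as subsets of $\{1,\ldots,N\}$. A simplex
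is \emph{interior} if it lies in no facet of $\Lambda$, i.e.\ if it is not
contained in the boundary of $\Delta$.

\begin{definition}\label{d:ring}
Let $\cR=\ZZ[C_1,\ldots,C_N]/\cJ$, where $\cJ$ is generated by
\begin{equation}\label{e:rel}
\sum_{j} a_{ij}C_j\quad(1\leq i\leq n),\qquad\quad
\prod_{j\in\sigma}C_j\quad(\sigma\notin\cT).
\end{equation}
Write $c_j$ for the class of $C_j$, and $c_\sigma=\prod_{j\in\sigma}c_j$. Let
$\cR^{(k)}$ be the part of degree $k$, let $\cR_\CC=\cR\otimes\CC$, and let
$\cR^\circ_\CC\subset\cR_\CC$ be the ideal generated by the $c_\sigma$ with
$\sigma$ an interior simplex.
\end{definition}

The $c_j$ are nilpotent in $\cR_\CC$ (lemma \ref{l:nil}). For $z\in\CC^N$ put
$v_j=e^{\tp z_j}$ and $v^c=\exp(\tp\sum_j z_jc_j)$. For $\mu\in\Lambda_\ZZ$,
Stienstra's series \cite{sti} is
\begin{equation}\label{e:psi}
\Psi_{-\mu}(z)=v^c\sum_{\lambda\in\ZZ^N,\ \sA\lambda=-\mu}Q_\lambda\,v^\lambda,
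\qquad
Q_\lambda=\frac{\prod_{\lambda_j<0}\prod_{k=0}^{-\lambda_j-1}(c_j-k)}
{\prod_{\lambda_j>0}\prod_{k=1}^{\lambda_j}(c_j+k)}\,.
\end{equation}
It converges on a domain $\cV$ described in section \ref{s:dom}.

Next let $S\subset\CC[u_1^{\pm1},\ldots,u_n^{\pm1}]$ be the graded ring with
basis $u^\mu$, $\mu\in\Lambda_\ZZ$. For $v\in\CC^N$ put
\[
s=\sum_j v_ju^{a_j},\qquad s_i=u_i\frac{\partial s}{\partial u_i},\qquad
D_i=u_i\frac{\partial}{\partial u_i}+s_i,\qquad
M_v=S\Big/\sum_{i=1}^n D_iS .
\]
For general $v$ the space $M_v$ is the $n$-th cohomology of $(\CC^\ast)^n$
relative to the hypersurface $s=1$ (theorem \ref{t:hodge}). The central
assertion of Stienstra's main theorem (\cite{sti} thm.~10) is that
$u^\mu\mapsto\Psi_{-\mu}(z)$ identifies this space with $\cR_\CC$. We obtain it
from the following two statements.

\begin{theorem}\label{t:span}
For every $z\in\cV$ the rule $u^\mu\mapsto\Psi_{-\mu}(z)$ defines a surjection
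$\psi_z:M_v\rightarrow\cR_\CC$. The images of the $u^\mu$ with
$\mu\in\Lambda_\ZZ^\circ$ span $\cR^\circ_\CC$.
\end{theorem}

\begin{theorem}\label{t:bound}
For $v$ in a non-empty Zariski open set, $\dim M_v\leq\dim\cR_\CC$.
\end{theorem}

The full theorem is stated and proved in the Conclusions, as theorem
\ref{t:main}. Clause (iv) of the original needs a correction; see example
\ref{x:cube}.

\begin{remark}\textup{
The proof in \cite{sti} shows separately that both dimensions equal the volume
of $\Delta$. For $\cR$ this takes a shelling order on the maximal simplices and
the Cohen-Macaulay property of the Stanley-Reisner ring (thm.~3 there). For
$M_v$ it takes Batyrev's theory \cite{bat1}, an identification with the GKZ
$\cD$-module (thm.~8), and the rank formula of \cite{gkz1} with its later
correction (thm.~5). None of these results is quoted here. The only part of
them that we need is the geometric meaning of $M_v$, which is proved in section
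\ref{s:hodge}.}
\end{remark}

\begin{remark}\textup{
The closest later treatments are the following. Borisov and Horja
\cite{bh1,bh2,bh3} avoid $\cD$-modules and allow non-unimodular triangulations.
They too compute both dimensions, from the Cohen-Macaulay property of the
semigroup ring and of its degeneration. Lee \cite{lee} treats star
triangulations of reflexive polytopes, and compares the dimensions through a
family of twisted de Rham complexes. Iritani \cite{iri} works through quantum
cohomology, and Reichelt and Sevenheck \cite{rs} recover the Hodge filtration
from mixed Hodge modules. Each of these papers has results beyond Stienstra's
theorem, which we do not reprove.}
\end{remark}

\begin{remark}\textup{
Our ingredients have precedents. The use of monodromy and Fourier coefficients
in section \ref{s:span} comes from the linear independence proof in \cite{bh1}
\S2, and the use of Taylor's formula from \cite{bh2} \S3. The binomials in
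section \ref{s:bound} are Batyrev's quantum relations \cite{bat2}. Their
degeneration to monomials is the Gr\"obner degeneration of \cite{stu} ch.~8,
which is applied to hypergeometric systems in \cite{hly,sst}; compare also
\cite{ccit,lee}. The simplification lies in noticing that the trivial half of
this degeneration, semicontinuity of the rank of a matrix, is enough. The
series supply the opposite inequality, so one never has to prove that the
dimension stays constant in the limit.}
\end{remark}

\section{Unimodular regular triangulations}\label{s:tri}

The letter $I$ always denotes a maximal simplex, and $e_\sigma\in\ZZ^N$ is the
indicator vector of a set $\sigma$. That $\cT$ is \emph{unimodular} means that
each $\{a_i\}_{i\in I}$ is a basis of $\ZZ^n$. The cones over the maximal
simplices cover $\Lambda$, so every $\mu\in\Lambda_\ZZ$ can be written as
\begin{equation}\label{e:exp}
\mu=\sA m\qquad\text{with $m\in\ZZ_{\geq0}^N$ supported on some $I$.}
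\end{equation}
In degree $1$ this says that every lattice point of $\Delta$ is a vertex of
$\cT$. Hence the monomials in (\ref{e:rel}) have degree $\geq2$, and
$\cR^{(1)}$ is the dual lattice $\LL^\vee$, with $c_j$ corresponding to
$\ell\mapsto\ell_j$.

For $j\notin I$ let $\ell^{I,j}$ be the element of $\LL$ which is supported on
$I\cup\{j\}$ and has $j$-th coordinate $1$. Every $\lambda\in\ZZ^N$ decomposes
as
\begin{equation}\label{e:dec}
\lambda=\lambda^I+\sum_{j\notin I}\lambda_j\,\ell^{I,j},
\end{equation}
where $\lambda^I$ is the unique vector supported on $I$ with
$\sA\lambda^I=\sA\lambda$. That $\cT$ is \emph{regular} means that there is a
vector of heights $h$, which we may take in $\ZZ^N$, with
\begin{equation}\label{e:reg}
h\cdot\ell^{I,j}>0\qquad\text{for all $I$ and all $j\notin I$.}
\end{equation}
Equivalently, the linear function with values $h_i$ at the $a_i$, $i\in I$, is
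smaller than $h_j$ at every other $a_j$.

\begin{lemma}\label{l:nil}
The $c_j$ are nilpotent in $\cR_\CC$, and $\dim\cR_\CC<\infty$.
\end{lemma}
\pf
If $x\in\CC^N$ is a common zero of (\ref{e:rel}), then its support is a simplex
and $\sum x_ja_j=0$. So $x=0$. Apply the Nullstellensatz.
\qed

\section{Convergence of the series $\Psi_{-\mu}$}\label{s:dom}

Write $|\lambda|=\sum_j|\lambda_j|$ and put
\[
\cV=\{\,z\in\CC^N\;:\;N^{|\ell|}\,|v^{\ell}|<1\text{ for all }
\ell=\ell^{I,j}\,\}.
\]
This set is open, convex and invariant under real translations. By
(\ref{e:reg}) it contains ${\mathsf i}th$ for large $t$. From (\ref{e:psi}) and
lemma \ref{l:nil} we read off that
\begin{equation}\label{e:unit}
Q_\lambda=(\text{a unit})\cdot c_{\sigma(\lambda)},\qquad
\sigma(\lambda):=\{j:\lambda_j<0\}.
\end{equation}

\begin{lemma}\label{l:conv}
The series $\Psi_{-\mu}$ converges absolutely and locally uniformly on $\cV$,
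and
\begin{gather}
\frac{\partial}{\partial v_j}\Psi_{-\mu}=\Psi_{-\mu-a_j},\label{e:der}\\
\mu_i\Psi_{-\mu}+\sum_j a_{ij}v_j\Psi_{-\mu-a_j}=0,\label{e:eul}\\
\Psi_{-\mu}(z+m)=e^{\tp m\cdot c}\,\Psi_{-\mu}(z)\qquad(m\in\ZZ^N).
\label{e:mon}
\end{gather}
\end{lemma}
\pf
Give $\cR_\CC$ an operator norm. The norms of $1-c_j/k$ and $(1+c_j/k)^{-1}$
are $1+O(1/k)$, so their products over $1\leq k\leq|\lambda_j|$ grow at most
polynomially. Let $p$ be the sum of the positive $\lambda_j$. The negative ones
sum to $-p-\deg\mu$. Up to a factor polynomial in $|\lambda|$, the norm of
$Q_\lambda$ is therefore at most
\[
\frac{\prod_{\lambda_j<0}|\lambda_j|!}{\prod_{\lambda_j>0}\lambda_j!}
\;\leq\;\frac{(p+\deg\mu)!}{p!}\,N^p .
\]
Thus $\|Q_\lambda\|\leq P(|\lambda|)N^{|\lambda|}$ for a polynomial $P$
depending on $\mu$. If $Q_\lambda\neq0$, then by (\ref{e:unit}) there is an $I$
with $\lambda_j\geq0$ for all $j\notin I$, and (\ref{e:dec}) gives
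\[
N^{|\lambda|}|v^\lambda|\;\leq\;N^{|\lambda^I|}|v^{\lambda^I}|\,
\prod_{j\notin I}\Big(N^{|\ell^{I,j}|}\,|v^{\ell^{I,j}}|\Big)^{\lambda_j}.
\]
Since $\lambda^I$ depends only on $I$ and $\mu$, convergence follows by
comparison with finitely many products of geometric series.

Termwise differentiation gives (\ref{e:der}), because
$(c_j+\lambda_j)Q_\lambda=Q_{\lambda-e_{\{j\}}}$. It also gives (\ref{e:eul}),
because $\sum_ja_{ij}(c_j+\lambda_j)=-\mu_i$. Formula (\ref{e:mon}) comes from
the factor $v^c$.
\qed

\section{The span of the values at one point}\label{s:span}

\noindent\textbf{proof of theorem \ref{t:span}:}
We have $D_iu^\mu=\mu_iu^\mu+\sum_ja_{ij}v_ju^{\mu+a_j}$, so $\psi_z$ is well
defined by (\ref{e:eul}). Let $J$ be $\Lambda_\ZZ$ or $\Lambda_\ZZ^\circ$, and
fix $z_0\in\cV$. We claim that \emph{the vectors $\Psi_{-\mu}(z_0)$,
$\mu\in J$, span the ideal generated by the $Q_\lambda$ with
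$-\sA\lambda\in J$.}

They clearly lie in this ideal. Let $\phi$ be a linear form on $\cR_\CC$ which
kills them, and let $\mu\in J$. Since $J+a_j\subset J$, formula (\ref{e:der})
shows that $\phi\Psi_{-\mu}$ vanishes at $z_0$ with all its derivatives. So it
vanishes on $\cV$. By (\ref{e:mon}),
\begin{equation}\label{e:kill}
\phi\big(r\,\Psi_{-\mu}(z)\big)=0\qquad(z\in\cV)
\end{equation}
for every $r=e^{\tp m\cdot c}$ with $m\in\ZZ^N$. These $r$ span a subalgebra.
It contains each $c_j$, because the logarithm of a unipotent element is a
polynomial in that element. Hence (\ref{e:kill}) holds for all $r\in\cR_\CC$.
Replacing $r$ by $rv^{-c}$ we find that the Fourier series
$\sum_{\sA\lambda=-\mu}\phi(rQ_\lambda)v^\lambda$ is zero. So every
$\phi(rQ_\lambda)$ is zero, which proves the claim.

For $J=\Lambda_\ZZ$ the ideal contains $Q_0=1$. Now take
$J=\Lambda^\circ_\ZZ$. If $\sigma$ is an interior simplex, then
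$\sA e_\sigma\in J$, and the ideal contains $Q_{-e_\sigma}=c_\sigma$.
Conversely, if $-\sA\lambda\in J$, then
\[
\sum_{\lambda_j<0}|\lambda_j|\,a_j=-\sA\lambda+\sum_{\lambda_j>0}\lambda_ja_j
\]
is an interior point of $\Lambda$. So $\sigma(\lambda)$ is either an interior
simplex or not a simplex at all. In both cases $Q_\lambda\in\cR_\CC^\circ$ by
(\ref{e:unit}).
\qed

\section{An upper bound for $\dim M_v$}\label{s:bound}

\noindent\textbf{proof of theorem \ref{t:bound}:}
For homogeneous $g\in S$, the element $s_ig$ is equal in $M_v$ to
$-u_i\,\partial g/\partial u_i$, which has lower degree. By induction on the
degree, homogeneous elements which span $S/(s_1,\ldots,s_n)$ also span $M_v$.
So it suffices to bound the dimension of this quotient ring.

Let $v\in(\CC^\ast)^N$. By (\ref{e:exp}), the substitution
$C_j\mapsto v_ju^{a_j}$ maps $\CC[C]=\CC[C_1,\ldots,C_N]$ onto $S$. It sends the
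linear forms in (\ref{e:rel}) to the $s_i$. For each $\sigma\notin\cT$ write
$\sA e_\sigma=\sA m_\sigma$ with $m_\sigma\geq0$ supported on some $I$, and put
$\ell_\sigma=e_\sigma-m_\sigma$. The substitution kills the homogeneous
binomial
\begin{equation}\label{e:bin}
\prod_{j\in\sigma}C_j\;-\;v^{\ell_\sigma}\,C^{m_\sigma}.
\end{equation}
Hence $S/(s_1,\ldots,s_n)$ is a quotient of $\CC[C]/\cJ_v$, where $\cJ_v$ is
generated by the linear forms and these binomials.

By (\ref{e:dec}) we have $\ell_\sigma=\sum_{j\in\sigma\setminus I}\ell^{I,j}$.
This sum is not empty, so $h\cdot\ell_\sigma>0$. If we set $v_j=t^{h_j}$ and let
$t\rightarrow0$, the generators of $\cJ_v$ therefore tend to the generators
(\ref{e:rel}) of $\cJ$. Choose $k_0$ with $\cR_\CC^{(k_0)}=0$. The degree $k$
part of $\cJ_v$ is the column space of a matrix whose entries are polynomials
in the $v^{\ell_\sigma}$. By semicontinuity of the rank, the conditions
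\[
\dim\,(\CC[C]/\cJ_v)^{(k)}\leq\dim\cR_\CC^{(k)}\qquad(0\leq k\leq k_0)
\]
are Zariski open in $v$ and hold for small $t\neq0$. The last of them makes
$\CC[C]/\cJ_v$ vanish in all degrees $\geq k_0$. Now sum over $k$.
\qed

\section{Interior simplices and the core}\label{s:core}

The \emph{core} of $\cT$ is the simplex $\core\cT=\bigcap_I I$. Put
$c_{\core}=\prod_{k\in\core\cT}c_k$. As observed in \cite{sti} \S5,
\begin{equation}\label{e:wall}
I\setminus\{k\}\text{ lies in a facet of }\Lambda\qquad
\text{for all $I$ and all $k\in\core\cT$.}
\end{equation}
Indeed, a maximal simplex containing $I\setminus\{k\}$ also contains $k$ and so
equals $I$, whereas an interior wall lies in two maximal simplices.

\begin{proposition}\label{p:core}
We have $\cR_\CC^\circ\subset c_{\core}\cR_\CC$. Equality holds if and only if
the core is interior or $c_{\core}=0$ in $\cR_\CC$.
\end{proposition}
\pf
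By (\ref{e:wall}) every interior simplex contains the core. This gives the
inclusion, and equality in the two stated cases. If the core is not interior,
every interior simplex is strictly larger than the core. The generators of
$\cR_\CC^\circ$ then have higher degree than $c_{\core}$, so
$c_{\core}\in\cR_\CC^\circ$ forces $c_{\core}=0$.
\qed

\begin{example}\label{x:cube}\textup{
Let $n=4$ and $\Delta=\{1\}\times[0,1]^3$, with coordinates $x_0,x_1,x_2,x_3$.
The facet normals of $\Lambda$ are $x_i$ and $x_0-x_i$ for $i=1,2,3$. They all
take the value $1$ at $(2,1,1,1)$, so $\Lambda$ is a reflexive Gorenstein cone
(definition \ref{d:refl}). The simplices
\[
\{000,\,100,\,110,\,101\},\qquad\{000,\,110,\,101,\,111\}
\]
and their images under cyclic permutation of $x_1,x_2,x_3$ join $000$ to the
halves of the three opposite facets of the cube. They form a unimodular
triangulation. Give the vertices with $x_1+x_2+x_3=0,1,2,3$ the heights
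$0,2,0,-1$. The functions $2(x_1-x_2-x_3)$ and $x_1-x_2-x_3$ agree with the
heights on the first and the second simplex respectively, and are smaller at the
other vertices. So the triangulation is regular. Its core is the boundary vertex
$000$. This vertex occurs in the relation $a_{000}+a_{110}=a_{100}+a_{010}$, so
$c_{\core}\neq0$ in $\LL^\vee\otimes\CC$. Hence
$\dim\cR_\CC^\circ<\dim c_{\core}\cR_\CC$, although the cone is reflexive and
the core is not empty.}
\end{example}

\begin{center}\textbf{PART II}\end{center}

\section*{Introduction II}

It remains to say what the two sides of $\psi_z$ mean geometrically. Part II B
identifies $M_v$ with a relative cohomology group. This is due to Batyrev
\cite{bat1} and, in the relative form, to Stienstra (\cite{sti} thm.~7). We
include a proof so that no part of the work is left to a citation. It follows
the classical method of Griffiths \cite{gri} and Danilov-Khovanskii \cite{dk},
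which is also used in \cite{lee}, and we claim no novelty for it. Part II A
identifies $\cR$ with the cohomology of a toric variety, along the lines of
\cite{sti} \S\S7--9.

\begin{definition}\label{d:refl}
$\Lambda$ is a \emph{reflexive Gorenstein cone of index $\kappa$} if there is an
$a_0\in\ZZ^n$ of degree $\kappa$ such that the dual cone is generated by
integral vectors $w$ with $w\cdot a_0=1$.
\end{definition}

A lattice point $\mu$ is then interior if and only if $w\cdot\mu\geq1$ for all
these $w$. So
\begin{equation}\label{e:int}
\Lambda_\ZZ^\circ=a_0+\Lambda_\ZZ .
\end{equation}

\begin{center}\textbf{PART II B}\end{center}

\section{Relative cohomology and its lowest weight part}\label{s:hodge}

Let $\TTT$ and $\TT$ be the tori with coordinates $u_1,\ldots,u_n$ and
$u_2,\ldots,u_n$. Write $s=u_1f$ with $f$ a function on $\TT$, and put
\[
Z=\{s=1\}\subset\TTT,\qquad Y^\circ=\{f=0\}\subset\TT,\qquad
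H_v=H^n(\TTT,Z;\CC).
\]
Projection identifies $Z$ with $\TT\setminus Y^\circ$. Let $\cU\subset\CC^N$ be
the set of $v$ such that, for every non-empty face of $\Delta$, the part of $s$
supported on that face has no critical point in $\TTT$. This says that
$s_1,\ldots,s_n$ have no common zero on $\operatorname{Proj}S$. So $\cU$ is the
complement of the hypersurface defined by their resultant, the principal
$\sA$-determinant $E_\sA$ (\cite{gkz2} ch.~10).

Put $\omega=\frac{du_2}{u_2}\wedge\ldots\wedge\frac{du_n}{u_n}$. For $g\in S$
homogeneous of degree $k\geq1$ consider the form
\[
\omega_g=(-1)^k(k-1)!\;g\,s^{-k}\,\omega
\]
on $\TT\setminus Y^\circ=Z$, and extend this linearly to the part $S^+$ of
positive degree. Define $\xi_\mu\in H_v$ by its periods over relative cycles
$\gamma$:
\[
\langle\xi_0,\gamma\rangle=\int_\gamma\frac{du_1}{u_1}\wedge\omega,\qquad\quad
\langle\xi_\mu,\gamma\rangle=\int_{\partial\gamma}\omega_{u^\mu}
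\quad(0\neq\mu\in\Lambda_\ZZ).
\]
Thus $\xi_\mu=\delta[\omega_{u^\mu}]$ for $\mu\neq0$, where
$\delta:H^{n-1}(Z)\rightarrow H_v$ is the connecting map. These are the classes
of \cite{sti}, with the sign of $\delta$ fixed so that (a) below also holds for
$\mu=0$. We write $\cW$ and $\cF$ for the weight and Hodge filtrations.

\begin{theorem}\label{t:hodge}
The spaces $H_v$ form a local system $H$ on $\cU$, and:
\begin{enumerate}
\item[(a)] the $\xi_\mu$ are holomorphic in $v$, and
$\frac{\partial}{\partial v_j}\xi_\mu=\xi_{\mu+a_j}$ for the Gauss-Manin
connection;
\item[(b)] $u^\mu\mapsto\xi_\mu$ induces an isomorphism $M_v\simeq H_v$;
\item[(c)] $\cW_nH_v$ is pure of weight $n$ and is spanned by the $\xi_\mu$ with
$\mu\in\Lambda_\ZZ^\circ$; those among them with $\deg\mu\leq k$ span
$\cF^{n-k}\cW_nH_v$.
\end{enumerate}
\end{theorem}

Choose a smooth projective toric compactification $X$ of $\TT$ whose fan refines
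the normal fan of $\Delta$. Let $B=X\setminus\TT$, and let $Y$ be the zero
divisor of $f$ viewed as a section of the nef and big line bundle of $\Delta$.
For $v\in\cU$ the divisor $Y$ is smooth and transversal to all torus orbits. We
use three standard facts.

\smallskip\noindent
\textbf{(T)} The bundle $\Omega_X^1(\log B)$ is free on the $du_i/u_i$,
$i\geq2$. For $k\geq1$ the sheaves $\cO_X(kY)$ and $\cO_X(kY-B)$ have no higher
cohomology. Their sections are spanned by the $u^\mu s^{-k}$ with $\deg\mu=k$
and $\mu\in\Lambda_\ZZ$, respectively $\mu\in\Lambda^\circ_\ZZ$. (See \cite{cls}
\S\S4.3, 8.1, and thms.~9.2.3, 9.2.7 with Serre duality.)

\smallskip\noindent
\textbf{(P)} The complex $\Omega_X^\bullet(\log B)(\ast Y)$ computes
$H^\ast(\TT\setminus Y^\circ)$, and its subcomplex
$\Omega_X^\bullet(\log B)(\ast Y-B)$ computes
$H^\ast(X\setminus Y,B\setminus Y)$. On the latter, $\cF^p$ is the image of the
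hypercohomology of the subcomplex of $q$-forms, $q\geq p$, with pole order at
most $q-p+1$ along $Y$. (See \cite{del} \S\S3.1, 3.2, 8.3. The relative case
comes from the absolute one on resolving $\Omega_X^q(\log B)(-B)$ by the
$q$-forms on $X$ and on the closed strata of $B$.)

\smallskip\noindent
\textbf{(W)} The exact sequences of pairs and the residue sequences are
sequences of mixed Hodge structures, and morphisms of such structures are strict
for $\cW$ and $\cF$. The group $H^k$ of a smooth variety has weights $\geq k$,
and its part $\cW_k$ is the image of $H^k$ of any smooth compactification. (See
\cite{del,ps}.)

\medskip
\noindent\textbf{proof of theorem \ref{t:hodge}:}
By transversality, $(X,B,Y)$ is topologically locally trivial over $\cU$. So
locally the inclusions $Z\subset\TTT$ form a continuous family of maps from one
manifold, and $H$ is a local system.

\smallskip
\textbf{(a)} Transport $\gamma$ from $v$ to a nearby $v'$ by keeping the
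projection of $\partial\gamma$ to $\TT$ fixed and letting $u_1=1/f$ vary. Then
$\langle\xi_0,\gamma\rangle$ changes by
$-\int_{\partial\gamma}\log(f_{v'}/f_v)\,\omega$. Now differentiate this
integral, and those for $\mu\neq0$, under the integral sign.

\smallskip
\textbf{(b)} By (T) and (P), $H^{n-1}(Z)$ is the space of forms
$\varphi\,\omega$ with $\varphi\in\Gamma(\cO_X(\ast Y))$, modulo the span of the
forms $u_i\frac{\partial\varphi}{\partial u_i}\omega$, $i\geq2$. The map
$g\mapsto\omega_g$ sends $S^+$ onto this space of forms. It kills $D_1S^+$,
since $D_1g=kg+sg$ in degree $k$. Its kernel is exactly $D_1S^+$, because every
element of $S^+$ is congruent modulo $D_1S^+$ to a homogeneous one. If
$\omega_g=\varphi\,\omega$ and $i\geq2$, then
$\omega_{D_ig}=u_i\frac{\partial\varphi}{\partial u_i}\omega$. Hence
$S^+/\sum_iD_iS^+\simeq H^{n-1}(Z)$. Now consider the exact sequence
\begin{equation}\label{e:pair}
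H^{n-1}(\TTT)\longrightarrow H^{n-1}(Z)\stackrel{\delta}{\longrightarrow}
H_v\longrightarrow H^n(\TTT).
\end{equation}
The class $\xi_0$ maps to a basis of $H^n(\TTT)$. On $Z$ we have
$du_1/u_1=-df/f$, so the standard basis of $H^{n-1}(\TTT)$ restricts to the
forms $\pm\omega_{s_i}$, $1\leq i\leq n$. Since $S=\CC\oplus S^+$ and
$D_i1=s_i$, this proves (b).

\smallskip
\textbf{(c)} Put $G=H^{n-1}(X\setminus Y,B\setminus Y)$, and let
$\rho:G\rightarrow H_v$ be restriction to $Z$ followed by $\delta$. By (T) and
(P), $\cF^{n-k}G$ is spanned by the $\omega_{u^\mu}$ with
$\mu\in\Lambda^\circ_\ZZ$ and $\deg\mu\leq k$. By strictness it suffices to show
that $\cW_nH_v$ is pure and equal to $\rho(G)$. The residue sequences give a
commutative diagram with exact rows
\[
\begin{array}{ccccccc}
&&G&\rightarrow&H_c^{n-2}(Y^\circ)(-1)&\rightarrow&H_c^n(\TT)\\
&&\downarrow&&\downarrow\alpha&&\\
H^{n-1}(\TT)&\rightarrow&H^{n-1}(Z)&\rightarrow&H^{n-2}(Y^\circ)(-1)&
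\rightarrow&0\,.
\end{array}
\]

We first check that the image of $\alpha$ is the whole weight $n$ part of its
target. Let $K$ be the image of $H^{n-2}_c(Y^\circ)$ in $H^{n-2}(Y)$. An ample
class of $X$ vanishes on $\TT$ and hence annihilates $K$. So $K$ is a Hodge
substructure of the primitive cohomology, and the Hodge-Riemann relations give
$H^{n-2}(Y)=K\oplus K^\perp$. By Poincar\'e duality $K^\perp$ restricts to zero
on $Y^\circ$. Thus $K$ has the same image in $H^{n-2}(Y^\circ)$ as
$H^{n-2}(Y)$, and (W) applies.

By (\ref{e:pair}), $\delta$ kills $H^{n-1}(\TT)$ and induces a morphism
$\bar\delta:H^{n-2}(Y^\circ)(-1)\rightarrow H_v$ whose cokernel $H^n(\TTT)$ has
weight $2n$. So $\cW_nH_v$ is pure of weight $n$ and is the image of
$\bar\delta\alpha$. The diagram now shows that $\rho(G)\subset\cW_nH_v$, and
that the quotient is a subquotient of $H^n_c(\TT)$. That group has weight $2$,
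which settles the case $n\neq2$.

If $n=2$, then $Y^\circ$ is a finite set, and the image of $G$ in
$H^0(Y^\circ)$ consists of the functions with sum zero. The constant functions
form a complement. They are killed by $\bar\delta$, since $1$ is the residue of
$df/f=-du_1/u_1$. So again $\rho(G)=\cW_nH_v$.
\qed

\begin{center}\textbf{PART II A}\end{center}

\section{The toric variety of an interior core}\label{s:toric}

\emph{In this section the core is interior and is numbered
$\{1,\ldots,\kappa\}$.} Every maximal simplex contains it. So the cones over the
simplices project to a fan for the lattice
$\ZZ^n/(\ZZ a_1+\ldots+\ZZ a_\kappa)$, whose rays are generated by the images
$\bar a_j$ of the $a_j$, $j>\kappa$. Let $\PP_\cT$ be its toric variety. It is
smooth because $\cT$ is unimodular.

The lattice $\LL$ projects isomorphically onto the lattice of relations among
the $\bar a_j$. Hence $\PP_\cT$ is the quotient of
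$\{(x_j)_{j>\kappa}:\{j:x_j=0\}\in\cT\}$ by the torus $\LL\otimes\CC^\ast$
(\cite{cls} \S5.1). For $1\leq j\leq N$ the character $\ell\mapsto\ell_j$
defines a line bundle $\cL_j$ on $\PP_\cT$. For $j>\kappa$ it has the section
$x_j$, which cuts out the toric divisor of $\bar a_j$. The vector bundle of
\cite{sti} \S8 is $\EE_\cT=\cL_1\oplus\ldots\oplus\cL_\kappa$. We write $\ch_k$
for Chern classes.

\begin{proposition}\label{p:toric}\mbox{}
\begin{enumerate}
\item[(a)] $\Lambda$ is a reflexive Gorenstein cone of index $\kappa$, with
$a_0=a_1+\ldots+a_\kappa$.
\item[(b)] $\PP_\cT$ is smooth and projective of dimension $n-\kappa$. The rule
$c_j\mapsto\ch_1(\cL_j)$ is a ring isomorphism
$\cR\simeq H^\ast(\PP_\cT,\ZZ)$ which doubles degrees. In particular
$\LL^\vee\simeq\Pic\PP_\cT$.
\item[(c)] $c_{\core}=\ch_\kappa(\EE_\cT)$.
\item[(d)] A general section of $\EE_\cT^\vee$ vanishes on a smooth complete
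intersection of dimension $n-2\kappa$ with trivial canonical bundle. This locus
is empty exactly when $c_{\core}=0$.
\end{enumerate}
\end{proposition}
\pf
For $k\leq\kappa$ let $w_{I,k}$ be the integral linear form dual to $a_k$ in the
basis $\{a_i\}_{i\in I}$. Applying it to the relations $\sum c_ja_j=0$ and
$\sum\ell_ja_j=0$ gives
\begin{equation}\label{e:elim}
-c_k=\sum_{j\notin I}(w_{I,k}\cdot a_j)\,c_j,\qquad\quad
\cL_k^{-1}=\bigotimes_{j\notin I}\cL_j^{\,w_{I,k}\cdot a_j}.
\end{equation}

\textbf{(a)} By (\ref{e:wall}), each $w_{I,k}$ is an inner facet normal of
$\Lambda$. Conversely, each facet contains some $I\setminus\{k\}$, and
$k\leq\kappa$ because the facet does not contain the core. So the $w_{I,k}$
generate the dual cone, and they satisfy $w_{I,k}\cdot a_0=1$.

\textbf{(b)} The fan is complete, since the interior point $a_0$ of $\Lambda$
projects to $0$. Subtract a linear function from the heights so that
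$h_1=\ldots=h_\kappa=0$. Then (\ref{e:reg}) says that the piecewise linear
function with values $h_j$ at the $\bar a_j$ is strictly convex. So $\PP_\cT$ is
projective.

The Jurkiewicz-Danilov theorem (\cite{cls} thm.~12.4.4) presents the integral
cohomology of a smooth complete toric variety by its toric divisors, modulo the
monomials of the non-cones and the linear relations given by characters. Here
these are the monomials of (\ref{e:rel}) which avoid the core, and the forms
$\sum_j(w\cdot a_j)C_j$ with $w$ integral and zero on the core. The other
monomials in (\ref{e:rel}) are redundant, because $\sigma$ is a simplex if and
only if $\sigma\setminus\core\cT$ is one. The other $\kappa$ linear relations
are (\ref{e:elim}) for one $I$. They eliminate $c_1,\ldots,c_\kappa$ and
identify $c_k$ with $\ch_1(\cL_k)$. This proves (b), and \textbf{(c)} follows by
the Whitney formula.

\textbf{(d)} The exponents in (\ref{e:elim}) are non-negative. So
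$\prod_{j\notin I}x_j^{\,w_{I,k}\cdot a_j}$ is a section of $\cL_k^{-1}$, and it
has no zero on the affine chart of $I$. Hence $\EE_\cT^\vee$ is globally
generated, and by Bertini's theorem the zero locus is smooth of codimension
$\kappa$. Its class is $\pm c_{\core}$, and on a projective variety the class of
a non-empty subvariety is not zero. By adjunction its canonical bundle is the
restriction of $\bigotimes_{j=1}^N\cL_j^{-1}$. This is trivial, because
$\sum_j\ell_j=0$ on $\LL$.
\qed

\section*{Conclusions}

Let $\cV'=\{z\in\cV:E_\sA(v)\neq0\}$, a connected dense open subset of $\cV$. It
contains the domain $\cV'_\cT$ used in \cite{sti}. We pull $H$ back to $\cV'$,
and write $\cO$ and $\cD$ for the sheaves of holomorphic functions and
differential operators there.\footnote{The theorem also holds for the rings of
global sections. For (iii), note that finitely many $\xi_\mu$ span every
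$\cW_nH_v$ by theorem \ref{t:hodge}(c), and that $\cV'$ is Stein.}
The numbering below is that of \cite{sti} thm.~10.

\begin{theorem}\label{t:main}
Let $\cT$ be a unimodular regular triangulation of $\Delta$.
\begin{enumerate}
\item The $a_j$ generate $\ZZ^n$, and $\Delta\cap\ZZ^n=\{a_1,\ldots,a_N\}$.
\item There is an isomorphism of $\cD$-modules on $\cV'$
\[
\psi:\;H^n(\TTT,Z)\otimes\cO\;\stackrel{\simeq}{\longrightarrow}\;
\cR\otimes\cO
\]
with $\psi(\xi_\mu)=\Psi_{-\mu}$ for all $\mu\in\Lambda_\ZZ$.
\item Suppose $\Lambda$ is a reflexive Gorenstein cone of index $\kappa$. Then
$\cW_nH\otimes\cO=\cD\,\xi_{a_0}$, and $\psi$ maps this module onto
$\cD\,\Psi_{-a_0}$. The class $\xi_{a_0}$ has weight $n$ and Hodge type
$(n-\kappa,\kappa)$.
\item In all cases $\psi$ maps $\cW_nH\otimes\cO$ onto
$\cR_\CC^\circ\otimes\cO$. If the core is interior, or if $c_{\core}=0$ in
$\cR_\CC$, this gives
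\[
\cW_nH\otimes\cO\;\simeq\;c_{\core}\cR\otimes\cO\;\simeq\;
(\cR/\Ann c_{\core})\otimes\cO .
\]
Otherwise $\cW_nH$ has strictly smaller rank than $c_{\core}\cR$.
\item Suppose the core is interior and has $\kappa$ vertices. Then statements
(a)--(d) of proposition \ref{p:toric} hold, and moreover:
\begin{enumerate}
\item[(e)] $H\otimes\cO\simeq H^\ast(\PP_\cT,\ZZ)\otimes\cO$ and
$\cW_nH\otimes\cO\simeq\ch_\kappa(\EE_\cT)H^\ast(\PP_\cT,\ZZ)\otimes\cO$.
\item[(f)] Over the image of $\cV'$ in $\cU$, the monodromy of $H$ factors
through $\Pic\PP_\cT$. It is isomorphic to the representation on
$H^\ast(\PP_\cT,\CC)$ in which $\cL$ acts by multiplication by
$\exp\ch_1(\cL)$. The monodromy of $\cW_nH$ corresponds to the subrepresentation
$\ch_\kappa(\EE_\cT)H^\ast(\PP_\cT,\CC)$.
\end{enumerate}
\end{enumerate}
\end{theorem}
\pf
\textbf{(i)} This is unimodularity together with (\ref{e:exp}) in degree $1$.

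\textbf{(ii)} By theorem \ref{t:hodge}, $M_v\simeq H_v$ has constant dimension
on the Zariski open set $\cU$. By theorem \ref{t:bound} this dimension is at
most $\dim\cR_\CC$. So the surjection $\psi_z$ of theorem \ref{t:span} is
bijective for every $z\in\cV'$. Near any point some of the $\xi_\mu$ form a
frame. Hence $\psi$ is holomorphic, and it commutes with
$\partial/\partial v_j$ by (\ref{e:der}) and theorem \ref{t:hodge}(a).

\textbf{(iii)} By (\ref{e:int}) and (\ref{e:exp}), the $\xi_\mu$ with
$\mu\in\Lambda^\circ_\ZZ$ are exactly $\xi_{a_0}$ and its iterated derivatives.
So the first assertion follows from theorem \ref{t:hodge}(c) and (ii). No
interior lattice point has degree less than $\kappa$. Hence
$\cF^{n-\kappa+1}\cW_nH_v=0$, and $\cF^{n-\kappa}\cW_nH_v=\CC\,\xi_{a_0}$ is the
component of type $(n-\kappa,\kappa)$.

\textbf{(iv)} Combine theorem \ref{t:hodge}(c), theorem \ref{t:span} and
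proposition \ref{p:core}. The second isomorphism is multiplication by
$c_{\core}$.

\textbf{(v)} Statement (e) follows from (ii), (iv) and proposition
\ref{p:toric}. For (f), the map $z\mapsto v$ makes $\cV'$ a covering of its
image with group $\ZZ^N$, and $H$ is trivial on $\cV'$. Parallel transport from
$z$ to $z+m$ is $\psi_{z+m}^{-1}\psi_z$. By (\ref{e:mon}), $\psi_z$ turns it
into multiplication by $e^{-\tp m\cdot c}$. Here
$m\cdot c=\ch_1(\bigotimes_j\cL_j^{m_j})$, and every line bundle arises in this
way. Finally, the automorphism of $\cR_\CC$ which divides $\cR_\CC^{(k)}$ by
$(-2\pi{\mathsf i})^k$ preserves $c_{\core}\cR_\CC$ and carries
$e^{-\tp m\cdot c}$ to $e^{m\cdot c}$.
\qed

Theorem \ref{t:main} departs from the printed statement in two places. First,
clause (iv) of \cite{sti} thm.~10 asserts the isomorphism with
$c_{\core}\cR\otimes\cO$ whenever $\Lambda$ is reflexive and the core is not
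empty. In example \ref{x:cube} the two sides have different ranks, so no such
isomorphism exists. The hypothesis that the core is not contained in the
boundary does appear in Introduction II of \cite{sti} and in its clause (v), so
the application to mirror symmetry is unaffected. Second, the Calabi-Yau complete
intersection in (v)(d) must be allowed to be empty, as it is when $\Delta$ is a
single unimodular simplex.

\end{document}
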